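\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\Multb}{\mathbf{Mult}^\flat}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ton}{\xrightarrow{n}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem_intro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
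\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Stability for Arbitrary Subgroups]{Multiplicative Representations of the Free Group:\\ Stability for Arbitrary Subgroups\\ and Paschke's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a tempered representation of a finitely generated free group $\Ga$ embeds in a multiplicative one exactly when it is generated by a solution of a linear system over $\CC\Ga$ that has no nonzero solution in $\ell^2(\Ga)$. This lets us remove the finite index hypothesis from the stability theorem of Iozzi, Kuhn and Steger and treat restriction and induction for every subgroup.

We also prove Paschke's conjecture that a nonzero element of $\CC\Ga$ lies in the left kernel of only finitely many pure states of $C^*_r(\Ga)$, with an optimal bound on their number.
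\end{abstract}

\maketitle

\section{Introduction}

Let $\Ga$ be a non-abelian free group of finite rank. A unitary representation is \emph{tempered} when it extends to the reduced $C^*$-algebra. Kuhn and Steger \cite{KS04} attached a tempered representation of $\Ga$ to every \emph{matrix system with inner products}, a finite set of linear data indexed by a free basis (see \S\ref{sec:recall}). Iozzi, Kuhn and Steger \cite{IKS} proved that the resulting class $\Mult(\Ga)$ is independent of the basis, and that it is preserved by restriction to, and induction from, subgroups of finite index. Later work carried the class to virtually free groups \cite{IKSv} and determined the irreducible components and boundary realizations of its members \cite{KSS2,KSS3,HKS}. In these results the subgroups have finite index and a matrix system is given in advance.

We begin with a way to recognize the class without a matrix system. Some multiplicative representations split into two pieces that are not multiplicative \cite{KSS3}, so we also use the class $\Multb(\Ga)$ of subrepresentations of members of $\Mult(\Ga)$. Let $G$ be a countable group with regular representation $\lambda_G$. Call $T\in M_n(\CC G)$ \emph{$\ell^2$-injective} if $\lambda_G(T)$ is injective on $\ell^2(G)^n$. By a theorem of Linnell \cite{Lin}, every nonzero element of $\CC\Ga$ has this property. If $(\pi,\mcH)$ is a unitary representation of $G$, call $v\in\mcH^n$ an \emph{algebraic tuple} if $\pi(T)v=0$ for some $\ell^2$-injective $T$.

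\begin{theorem_intro}\label{thm:char}
A unitary representation $\pi$ of $\Ga$ belongs to $\Multb(\Ga)$ if and only if it is tempered and generated by the entries of an algebraic tuple. In that case every boundary realization of $\pi$ is multiplicative. In particular, $\pi\in\Mult(\Ga)$ if and only if, in addition, $\pi$ has a perfect boundary realization.
\end{theorem_intro}

No basis appears in these conditions, so the invariance under change of generators in \cite[Theorem~2]{IKS} follows. The next result shows that the unitary representation is determined by the linear relations that the tuple satisfies.

\begin{theorem_intro}\label{thm:cont}
Let $M$ be the $\CC\Ga$-module generated by the entries of an algebraic tuple in a tempered representation. Every $\CC\Ga$-linear map from $M$ to a tempered representation is bounded.
\end{theorem_intro}

We can now drop the finite index hypothesis from \cite[Theorem~3]{IKS}. Put $\Mult(\{1\})=\{0\}$. For a free group $G$ of infinite rank, let $\Mult(G)$ consist of the representations induced from multiplicative representations of finitely generated subgroups, and let $\Multb(G)$ consist of their subrepresentations.

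\begin{theorem_intro}\label{thm:sub}
Let $G$ be any subgroup of $\Ga$ and let $0\ne\pi\in\Mult(\Ga)$.
\begin{enumerate}
\item If $\sigma\in\Mult(G)$, then $\Ind_G^\Ga\sigma\in\Mult(\Ga)$. For an arbitrary unitary representation $\sigma$ of $G$,
\[
\Ind_G^\Ga\sigma\in\Multb(\Ga)\iff\sigma\in\Multb(G).
\]
\item If $G$ is finitely generated, then $\pi|_G\cong\sigma\oplus m\lambda_G$ with $\sigma\in\Mult(G)$. Here $m=0$ if $[\Ga:G]<\infty$, and $m=\infty$ otherwise.
\item If $G$ has infinite rank, then $\pi|_G$ is the direct sum of countably many members of $\Mult(G)$ and of a representation that restricts to a multiple of the regular representation on every finitely generated subgroup.
\item $\pi|_G\in\Multb(G)$ if and only if $[\Ga:G]<\infty$.
\end{enumerate}
\end{theorem_intro}

The last summand in (3) need not embed in a multiple of $\lambda_G$ (Example~\ref{ex}), so finite generation is necessary in (2).

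Theorems~\ref{thm:char} and~\ref{thm:cont} also settle a problem of Paschke. He conjectured in \cite{Pa1} that a nonzero $f\in\CC\Ga$ lies in the left kernel of only finitely many pure states $\omega$ of $C^*_r(\Ga)$, meaning that $\omega(f^*f)=0$. In \cite{Pa2} he conjectured that the state is unique when $f$ is a linear combination of the generators minus a point of its spectrum. The cases known to us are polynomials in one generator \cite{Pa1}, combinations of the generators at extreme spectral values \cite{Pa1,Pa2}, and positive symmetric combinations of the generators and their inverses at the endpoints of the spectrum \cite{KS03}.

\begin{theorem_intro}\label{thm:paschke}
Let $0\neq f\in\CC\Ga$, and let $\ell$ be the number of edges of the smallest subtree of the Cayley graph that contains the support of $f$.
\begin{enumerate}
\item $\dim\ker\pi(f)\le1$ for every irreducible tempered $\pi$.
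\item $f$ lies in the left kernel of at most $\ell$ pure states of $C^*_r(\Ga)$. This bound is attained for every $\ell$.
\item If $f$ is not a product of two non-units of $\CC\Ga$, it lies in the left kernel of at most one state. This applies to every linear combination of $1$, the generators and their inverses in which at least two generators occur.
\end{enumerate}
\end{theorem_intro}

In particular every eigenstate on $C^*_r(\Ga)$ of the sum of the generators and their inverses is spherical, which answers a further question in \cite{Pa1}.

The central step is Theorem~\ref{thm:key}. It uses the finite rank of the commutator of a convolution operator with a cone, which also underlies \cite{Lin}. The exclusion of $\ell^2$ solutions already plays a role in Paschke's irreducibility proofs. In \S\ref{sec:cont} we meet the twin system of \cite{KSS2}, use a trace argument in the spirit of \cite{HKS}, and borrow Cohn's notion of torsion module \cite{Cohn}. We do not decide the conjecture of Kuhn and Steger on the number of boundary realizations of a general irreducible tempered representation (see \cite{KSS3}).

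\section{Multiplicative and Boundary Representations}\label{sec:recall}

In \S\S\ref{sec:recall}--\ref{sec:cont} we allow $\Ga$ to have rank one, since the results will be applied to subgroups. Fix a symmetric free basis $A$. Let $\mcT$ be the Cayley tree, $\partial\Ga$ its space of ends, and $C(x)$ the set of reduced words that begin with $x$.

Let $\mcE$ be the set of directed edges $e=(x,xa)$. We call $a$ the \emph{type} of $e$ and write $\bar e$ for the reversed edge. We write $e\to e'$ if $e'$ starts where $e$ ends and $e'\ne\bar e$, and $e\ton e'$ if $e'$ is reached from $e$ in $n$ such steps. Let $\partial e$ be the set of ends of the half-tree into which $e$ points, and let $\mcE_n$ be the set of edges $(x,xa)$ with $|x|=n$ and $|xa|=n+1$. Every subgroup $G$ acts freely on $\mcE$. Hence a sum over the $G$-orbits of pairs $e\ton e'$ can be computed by letting either $e$ or $e'$ run over $G\backslash\mcE$.

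A \emph{boundary representation} is a unitary representation $(\pi,\mcH)$ together with a projection-valued measure $P$ on $\partial\Ga$ such that $\pi(x)P(E)\pi(x)^{-1}=P(xE)$. We put $P_e=P(\partial e)$. A unitary representation is tempered if and only if it is contained in a boundary representation \cite[\S\S2--3]{HKS}. A \emph{boundary realization} of $\pi$ is a boundary representation that contains $\pi$ and is generated by it. The realization is \emph{perfect} if the two spaces coincide.

A \emph{matrix system with inner products}, or simply a \emph{system}, consists of finite dimensional Hilbert spaces $V_a$, $a\in A$, and linear maps $H_{ba}:V_a\to V_b$, $b\ne a^{-1}$, that satisfy the compatibility condition
\begin{equation}\label{eq:comp}
\sum_bH_{ba}^*H_{ba}=\Id .
\end{equation}
For edges $e\to e'$ of types $a$ and $b$ put $V_e=V_a$ and $H_{e'e}=H_{ba}$. For $e\ton e'$ let $H_{e'e}$ be the product along the path. The \emph{multiplicative} boundary representation defined by the system \cite{KS04,IKS} has a dense subspace $\mcH^\infty$ spanned by the ranges of isometries $\mu_e:V_e\to P_e\mcH$, the \emph{shadows}, which satisfy
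\begin{equation}\label{eq:shadow}
\pi(x)\mu_e=\mu_{xe},\qquad \mu_e=\sum_{e\to e'}\mu_{e'}H_{e'e}.
\end{equation}
The class $\Mult(\Ga)$ consists of the underlying representations of $\Ga$, up to unitary equivalence.

By \eqref{eq:shadow}, $\mcH^\infty$ is the increasing union of the orthogonal sums $\mcH_n=\bigoplus_{e\in\mcE_n}\mu_eV_e$. Shadows of edges in $\mcE_n$ satisfy no relations among themselves, so \eqref{eq:shadow} is a presentation of the $\CC\Ga$-module $\mcH^\infty$.

Conversely, a \emph{system in} a boundary representation is a family of finite dimensional subspaces $U_e\subseteq P_e\mcH$ such that $\pi(x)U_e=U_{xe}$, and $P_{e'}U_e\subseteq U_{e'}$ whenever $e\to e'$. The maps $P_{e'}:U_e\to U_{e'}$ satisfy \eqref{eq:comp}. The closed span of the $U_e$ is therefore a multiplicative boundary subrepresentation.

We shall use a few evident properties of algebraic tuples. They can be concatenated, and intertwining operators preserve them. A tuple that is algebraic for a subgroup is algebraic for the whole group. A multiple of the regular representation contains no nonzero algebraic tuple.

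\section{Preliminary Results}

Throughout this section $(V_a,H_{ba})$ is a system.

\subsection{The Compatibility Condition and Algebraic Tuples}

Let $G\le\Ga$. Let $W_e\subseteq V_e$ be subspaces with $W_{ge}=W_e$ for $g\in G$, nonzero for only finitely many $G$-orbits of edges, and let $p_e$ be the orthogonal projection onto $W_e$. For a unitary representation $\sigma$ of $G$, consider linear maps $N_e:W_e\to\mcH_\sigma$ such that
\begin{equation}\label{eq:sys}
\sigma(g)N_e=N_{ge},\qquad N_ew=\sum_{e\to e'}N_{e'}p_{e'}H_{e'e}w\quad(w\in W_e).
\end{equation}
Let $e$ run over representatives of the orbits and $w$ over a basis of $W_e$. Then \eqref{eq:sys} is a square linear system over $\CC G$ for the finite tuple $(N_ew)$.

\begin{lemma}\label{lem:alg}
The matrix of this system is $\ell^2$-injective. Thus $(N_ew)$ is an algebraic tuple for $G$.
\end{lemma}

\begin{proof}
Take a solution with $\sigma=\lambda_G$, and define functionals $\xi_e(w)=(N_ew)(1)$. Equivariance gives $\sum_{e\in\mcE}\|\xi_e\|^2<\infty$. By \eqref{eq:comp} and the Cauchy--Schwarz inequality, $\|\xi_e\|^2\le\sum_{e\to e'}\|\xi_{e'}\|^2$. Iterating, we get $\|\xi_e\|^2\le\sum_{e\ton e'}\|\xi_{e'}\|^2$, which tends to $0$. So all $\xi_e$ vanish, and by equivariance so do all $N_e$.
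\end{proof}

\subsection{Invariant Subspaces}

\begin{lemma}\label{lem:sub}
Let $\mcH$ be the multiplicative representation defined by the system, and let $G\le\Ga$. Let $Q$ be an orthogonal projection that commutes with $P$ and with $\pi(G)$, and assume that
\[
\sum_{e\in G\backslash\mcE}\tr(\mu_e^*Q\mu_e)<\infty .
\]
Put $W_e=\{w\in V_e:\mu_ew\in Q\mcH\}$. Then $H_{e'e}W_e\subseteq W_{e'}$, only finitely many $G$-orbits of edges have $W_e\neq0$, and the spaces $\mu_eW_e$ span a dense subspace of $Q\mcH$.
\end{lemma}

\begin{proof}
The first claim follows from $\mu_{e'}H_{e'e}=P_{e'}\mu_e$, and the second from $\dim W_e\le\tr(\mu_e^*Q\mu_e)$. The closed span of the $\mu_eW_e$ is thus invariant under $P$ and $\pi(G)$. Let $Q'$ be the projection onto its orthogonal complement in $Q\mcH$.

Since $Q'$ commutes with $P$, its compression to $\mcH_n$ is block diagonal with blocks $\mu_e^*Q'\mu_e$. Hence $\|Q'\|=\sup_e\|\mu_e^*Q'\mu_e\|$, and the supremum is attained because the traces are summable over $G\backslash\mcE$. If $Q'\ne0$, some nonzero $\mu_ew$ therefore lies in $Q'\mcH$. Then $w\in W_e$, a contradiction.
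\end{proof}

For $G=\Ga$ the trace hypothesis is automatic. So every boundary subrepresentation of $\mcH$ is defined by a subsystem, and orthogonal subrepresentations are defined by orthogonal subsystems. In particular $\mcH$ is a finite sum of irreducible multiplicative boundary representations, as in \cite[Theorem~1]{IKS}.

\subsection{Stationary Tuples}

A tuple $(D_a)$ of positive semidefinite operators on the $V_a$ is \emph{stationary} if $D_b=\sum_aH_{ba}D_aH_{ba}^*$ for all $b$. By \eqref{eq:comp} the map on the right preserves the total trace. Taking Ces\`aro limits, we see that every nonzero system has a nonzero stationary tuple. The ranges of a stationary tuple form a subsystem, so on a minimal nonzero system such a tuple is positive definite. Choosing a minimal nonzero subsystem in each irreducible summand of $\mcH$, we obtain:

\begin{corollary}\label{cor:stat}
Every system has a subsystem that generates the same representation and admits a positive definite stationary tuple.
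\end{corollary}

\begin{lemma}\label{lem:stat}
Let $(D_a)$ be stationary, and let $\mcK$ be a boundary representation generated by a system $(U_e)$ in it. Let $Y_e:V_e\to P_e\mcK$ be a $\Ga$-equivariant family of linear maps such that
\[
\ran(P_{e'}Y_e-Y_{e'}H_{e'e})\subseteq U_{e'}\qquad\text{whenever }e\to e'.
\]
Then $\ran(Y_eD_e)\subseteq U_e$ for all $e$.
\end{lemma}

\begin{proof}
By induction the hypothesis also holds for $e\ton e'$. Let $p_e$ be the projection of $\mcK$ onto $U_e$. The projections $p^{(n)}=\sum_{e\in\mcE_n}p_e$ increase strongly to $\Id$. Using stationarity and then the hypothesis,
\begin{align*}
\sum_{e\in\mcE_0}\|(\Id-p_e)Y_eD_e^{1/2}\|_\HS^2
&=\sum_{e\in\mcE_0}\sum_{e\ton e'}\|(\Id-p_{e'})Y_{e'}H_{e'e}D_e^{1/2}\|_\HS^2\\
&=\sum_{e\in\mcE_0}\|(\Id-p^{(n)})Y_eD_e^{1/2}\|_\HS^2 .
\end{align*}
The last sum tends to $0$ as $n\to\infty$.
\end{proof}

\section{Stability Under Change of Boundary Realization}

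Let $T=\sum_zT_z\,z\in M_n(\CC\Ga)$ be $\ell^2$-injective. For a function $F$ on $\Ga$ with values in $\CC^n$ or $\mcH^n$, put
\[
(RF)(y)=\sum_zT_zF(yz).
\]
The operator $R$ commutes with left translations. On $\ell^2(\Ga)^n$ it is unitarily equivalent to $\lambda_\Ga(T)$, so it kills no nonzero square summable function, whether scalar or vector valued.

Let $K_a=[R,\mathbf 1_{C(a)}]$. The value $(K_aF)(y)$ can be nonzero only if $y$ and $yz$ lie on opposite sides of the edge $\{1,a\}$ for some $z$ with $T_z\neq0$. So $K_a$ has finite rank, which we denote by $d_a$. Since $aC(a^{-1})=\Ga\setminus C(a)$, we have $d_a=d_{a^{-1}}$.

\begin{theorem}\label{thm:key}
Let $(\pi,P,\mcH)$ be any boundary representation and let $v\in\mcH^n$ satisfy $\pi(T)v=0$. The boundary subrepresentation generated by the entries of $v$ is multiplicative. It is defined by a system with $\dim V_a\le d_a$ for which the entries of $v$ lie in $\mcH^\infty$.
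\end{theorem}

\begin{proof}
Write $P_x=P(\partial C(x))$, and define
\[
\Phi_a(y)=\mathbf 1_{C(a)}(y)\,(\Id-P_a)\pi(y)v .
\]
Let $L_a\subseteq\mcH$ be the span of the entries of the values of $R\Phi_a$. The function $y\mapsto(\Id-P_a)\pi(y)v$ is killed by $R$, so $R\Phi_a$ is its image under $K_a$. Hence $\dim L_a\le d_a$. We claim that
\begin{equation}\label{eq:claim}
\Phi_a(y)\in L_a^n\qquad\text{for all }a\text{ and }y.
\end{equation}

For $0<r<1$ let $\mcX_r$ be the Hilbert space of families $F=(F_a)_{a\in A}$, where $F_a:\Ga\to\mcH^n$ is supported in $C(a)$, with
\[
\|F\|_r^2=\sum_a\sum_yr^{|y|}\|F_a(y)\|^2<\infty .
\]
Let $\mcN_r$ be the closed subspace on which $RF_a=0$ on all of $\Ga$ for every $a$. For $y\in C(a)$ we have $\Phi_a(y)=\pi(y)P_{y^{-1}}v$. Thus $\sum_a\sum_{|y|=k}\|\Phi_a(y)\|^2=\|v\|^2$ for every $k\ge1$, and $\Phi\in\mcX_r$.

Define an operator $S$ on $\mcX_r$ by
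\[
(SF)_a(y)=\sum_{b\ne a^{-1}}\pi(a)P_{a^{-1}}F_b(a^{-1}y).
\]
The projections $P_{a^{-1}}$ are mutually orthogonal, so $S$ is a contraction. It preserves $\mcN_r$ because $R$ commutes with left translations. Since $(\Id-P_a)\pi(a)=\pi(a)P_{a^{-1}}$, and $P_{a^{-1}}\le\Id-P_b$ for $b\neq a^{-1}$, we have
\[
\Phi=\Phi^0+S\Phi,
\]
where $\Phi^0$ is the restriction of $\Phi$ to the words of length one.

Decompose $\Phi=Y^r+Z^r$ with $Y^r\in\mcN_r$ and $Z^r\perp\mcN_r$. We first check that $Z^r_a$ takes values in $L_a^n$. Projecting the values of each $F_a$ onto $(L_a^\perp)^n$ defines an orthogonal projection of $\mcX_r$. It preserves $\mcN_r$, and by the definition of $L_a$ it sends $\Phi$ into $\mcN_r$. It therefore kills $Z^r$.

Now put $I^r=Y^r-SY^r\in\mcN_r$. Then
\[
Z^r+I^r=\Phi^0+SZ^r .
\]
Both sums are orthogonal, the second because the supports are disjoint. As $\|SZ^r\|_r\le\|Z^r\|_r$, we conclude that
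\[
\|I^r\|_r\le\|\Phi^0\|_r\le\|v\| .
\]
Let $r\to1$ along a sequence for which every $I^r_a(y)$ converges weakly. For each $a$ the limit is a square summable function killed by $R$, so it is zero. The family $SY^r$ vanishes on words of length one, and its values on words of length $k+1$ depend only on those of $Y^r$ on words of length $k$. So $Y^r=I^r+SY^r$ shows, by induction on $|y|$, that $Y^r_a(y)\to0$ weakly. Hence $\Phi_a(y)$ is the weak limit of $Z^r_a(y)\in L_a^n$. This proves \eqref{eq:claim}.

For an edge $e$, let $U_e$ be the span of the entries of the vectors $P_e\pi(y)v$, where $y$ ranges over the half-tree behind $e$. The family $(U_e)$ is equivariant. If $e\to e'$, the half-tree behind $e$ is contained in the one behind $e'$, so $P_{e'}U_e\subseteq U_{e'}$. For $e=(a,1)$, \eqref{eq:claim} gives $\dim U_e\le d_a=d_{a^{-1}}$. Thus $(U_e)$ is a system in $\mcH$. Since $v=\sum_{e\in\mcE_0}P_ev$, it has the required properties.
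\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
A multiplicative representation is tempered. By Lemma~\ref{lem:alg} it is generated, as a representation of $\Ga$, by an algebraic tuple of shadows. Projecting this tuple gives the same conclusion for any subrepresentation.

Conversely, let $\pi$ be tempered and generated by an algebraic tuple. It has a boundary realization, and by Theorem~\ref{thm:key} every such realization is multiplicative. The last assertion follows, since a multiplicative representation is a perfect realization of itself.
\end{proof}

\section{Stability Under Algebraic Intertwiners}\label{sec:cont}

We prove Theorem~\ref{thm:cont} first for the modules $\mcH^\infty$ and then in general.

\subsection{Multiplicative Functions}

\begin{proposition}\label{prop:bdd}
For any system, every $\CC\Ga$-linear map $N$ from $\mcH^\infty$ to a tempered representation $\mcK$ is bounded.
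\end{proposition}

\begin{proof}
Enlarging $\mcK$, we may assume that it is a boundary representation. In this proof $P$ denotes the projection-valued measure of $\mcK$. Put
\[
N_e=N\mu_e,\qquad X_e=P_{\bar e}N_e,\qquad Y_e=P_eN_e .
\]
If all $X_e$ vanish, the $N_e$ with $e\in\mcE_n$ have orthogonal ranges. Their norms depend only on the type of $e$, so $N$ is bounded in this case.

\smallskip\noindent\emph{Step 1: the structure of $X$.}
If $e\to e'$ then $P_{\bar e}\le P_{\bar e'}$, so
\[
X_e=\sum_{e\to e'}P_{\bar e}X_{e'}H_{e'e}.
\]
The column $(H_{e'e})_{e'}$ is an isometry. Hence $\|X_e\|_\HS^2\le\sum_{e\to e'}\|P_{\bar e}X_{e'}\|_\HS^2$, and equality forces
\begin{equation}\label{eq:twin}
P_{\bar e}X_{e'}=X_eH_{e'e}^*\qquad(e\to e').
\end{equation}
Sum the inequalities over $e\in\Ga\backslash\mcE$. Since $P_{\bar e'}=\sum_{e:\,e\to e'}P_{\bar e}$, the two sides have the same total. So equality holds for every $e$, and \eqref{eq:twin} is true.

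It follows that $X_{e'}=\sum_{e:\,e\to e'}X_eH_{e'e}^*$, where the summands have orthogonal ranges. Thus the tuple $(X_e^*X_e)$ is stationary. Moreover \eqref{eq:twin} shows that the spaces $U_e=\ran X_{\bar e}$ form a system in $\mcK$.

\smallskip\noindent\emph{Step 2: systems with a positive definite stationary tuple.}
Let $Q$ project onto the boundary subrepresentation generated by $(U_e)$. The map $(\Id-Q)N$ is bounded, because its $X$-part vanishes. So we may replace $N$ by $QN$ and assume that $(U_e)$ generates $\mcK$.

For $e\to e'$ we have
\[
P_{e'}Y_e-Y_{e'}H_{e'e}=\sum_{e\to e'',\ e''\ne e'}P_{e'}X_{e''}H_{e''e}.
\]
In this sum $\bar e'\to e''$, so by \eqref{eq:twin} each term has range in $U_{e'}$. Lemma~\ref{lem:stat} gives $\ran Y_e\subseteq\ran X_{\bar e}$. We can therefore write $Y_e=X_{\bar e}S_e$, with $S_e$ depending only on the type of $e$.

At every vertex $x$, Step 1 and \eqref{eq:shadow} give
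\[
\sum_{e'\text{ starts at }x}N_{e'}X_{e'}^*
=\sum_{e\text{ ends at }x}\ \sum_{e\to e'}N_{e'}H_{e'e}X_e^*
=\sum_{e\text{ ends at }x}N_eX_e^* .
\]
When we sum over $|x|\le n$, the interior edges cancel, leaving
\begin{equation}\label{eq:flux}
\sum_{e\in\mcE_n}N_eX_e^*=\sum_{e\in\mcE_n}N_{\bar e}X_{\bar e}^* .
\end{equation}
Let $X,Y,X',Y'$ be the row operators with entries $X_e,Y_e,X_{\bar e},Y_{\bar e}$, for $e\in\mcE_n$. Then \eqref{eq:flux} reads
\[
(X+Y)X^*=(X'+Y')X'^* .
\]
The entries of $Y$ have mutually orthogonal ranges, and so do those of $X'$. Hence $\|Y\|,\|X'\|\le C$, with $C$ independent of $n$. Since $Y_{\bar e}=X_eS_{\bar e}$, we may also assume that $\|Y'\|\le C\|X\|$. Therefore
\[
\|X\|^2\le C^2+(C+C^2)\|X\|,
\]
and $\|X\|$ is bounded independently of $n$. The norm of $N$ on $\mcH_n$ is $\|X+Y\|$, so $N$ is bounded.

\smallskip\noindent\emph{Step 3: arbitrary systems.}
Let $(V^0_a)$ be a subsystem as in Corollary~\ref{cor:stat}. By Step 2, the restriction of $N$ to the span of the $\mu_eV_e^0$ extends to a bounded intertwiner on $\mcH$. After subtracting this intertwiner, we may assume that $N_e$ vanishes on $V_e^0$.

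Apply Lemma~\ref{lem:stat} in $\mcH$, to the maps $\mu_e$ and the system $(\mu_eV^0_e)$. It shows that every stationary tuple has range in $(V^0_a)$. The stationary tuple $(X_e^*X_e)$ also vanishes on $(V_a^0)$, so it is zero. Hence $N$ is bounded.
\end{proof}

\subsection{Torsion Modules}

Let $\mcU$ be the algebra of operators affiliated with the von Neumann algebra of $\Ga$. A square matrix over $\CC\Ga$ is invertible over $\mcU$ if and only if it is $\ell^2$-injective, and isomorphic free $\mcU$-modules have the same rank \cite[Chapter~8]{Lueck}. We also use the theorem of Cohn and Lewin that every submodule of a free left $\CC\Ga$-module is free \cite{Cohn,Lewin}. In particular $\Tor_2$ vanishes over $\CC\Ga$.

Call a finitely generated left $\CC\Ga$-module $M$ \emph{torsion} if
\[
\mcU\otimes_{\CC\Ga}M=0\qquad\text{and}\qquad\Tor_1^{\CC\Ga}(\mcU,M)=0 .
\]
If $T$ is $\ell^2$-injective, then $M_T=(\CC\Ga)^n/(\CC\Ga)^nT$ is torsion. Conversely, choose any $n$ generators of a torsion module. The module of relations is free, and tensoring with $\mcU$ shows that it has rank $n$ and that its matrix is $\ell^2$-injective. So the module is of the form $M_T$, with this value of $n$. For a unitary representation $(\pi,\mcH)$,
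\begin{equation}\label{eq:ext}
\Hom(M_T,\mcH)=\ker\pi(T),\qquad\Ext^1(M_T,\mcH)=\operatorname{coker}\pi(T).
\end{equation}

The first condition in the definition passes to quotients, and the second passes to submodules. So the image of a map between torsion modules is torsion. By the long exact sequence, the quotient of a torsion module by a torsion submodule is torsion as well. Each $\mcH^\infty$ is torsion by Lemma~\ref{lem:alg}. Theorem~\ref{thm:key} now gives:

\begin{lemma}\label{lem:tors}
The entries of an algebraic tuple in a tempered representation generate a torsion module.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $v$ be the tuple and $N:M\to\mcK$ the map. Let $\mcH$ be a boundary realization of the closure $\overline M$, and let $Q$ be the projection of $\mcH$ onto $\overline M$. By Theorem~\ref{thm:char}, some algebraic tuple $u$ generates $\mcH$ as a representation of $\Ga$. Concatenate $v$ with $(\Id-Q)u$, and extend $N$ by zero on the module generated by $(\Id-Q)u$. This reduces us to the case in which $M$ is dense in $\mcH$.

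By Theorem~\ref{thm:key}, $M\subseteq\mcH^\infty$ for a suitable system. The quotient $\mcH^\infty/M$ is torsion, say equal to $M_{T'}$ with $T'\in M_k(\CC\Ga)$. A module map from $\mcH^\infty/M$ to a tempered representation lifts to a map on $\mcH^\infty$. The lift is bounded by Proposition~\ref{prop:bdd} and vanishes on the dense subspace $M$, so it is zero. By \eqref{eq:ext}, $T'$ is injective in every tempered representation.

It follows that $T'^*T'$ is invertible in $M_k(C_r^*(\Ga))$. Otherwise some state would vanish on it, and the GNS construction would produce a vector in the kernel of $T'$. So $T'$ is left invertible, and it is invertible because $M_k(C^*_r(\Ga))$ has a faithful trace. Hence $\Ext^1(\mcH^\infty/M,\mcK)=0$, and $N$ extends to $\mcH^\infty$. The extension is bounded by Proposition~\ref{prop:bdd}.
\end{proof}

\section{Stability Under Restriction and Induction for Arbitrary Subgroups}

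In this section we prove Theorem~\ref{thm:sub}. A nontrivial finitely generated subgroup $G$ has a minimal invariant subtree $\mcT_G\subseteq\mcT$. The quotient $G\backslash\mcT_G$ is finite, and $\mcT_G=\mcT$ exactly when $[\Ga:G]<\infty$. The ends of $\mcT_G$ form a closed subset of $\partial\Ga$, which is $G$-equivariantly identified with the boundary $\partial G$ of the free group $G$. For trivial $G$ we put $\partial G=\emptyset$.

We first extend the criterion of Theorem~\ref{thm:char} to all subgroups.

\begin{lemma}\label{lem:allG}
Let $G\le\Ga$. A unitary representation $\sigma$ of $G$ lies in $\Multb(G)$ if and only if it is tempered and generated by an algebraic tuple.
\end{lemma}

\begin{proof}
Only infinite rank requires proof. The condition is necessary because induction preserves it.

Conversely, let $v$ generate $\sigma$ and be killed by an $\ell^2$-injective matrix $T$. The entries of $T$ lie in $\CC G_0$ for some finitely generated $G_0\le G$. Let $M_0$ be the $\CC G_0$-module generated by $v$, and let $\sigma_0$ be the representation of $G_0$ on its closure. Then $\sigma_0\in\Multb(G_0)$.

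Inside $\Ind_{G_0}^\Ga\sigma_0$, the algebraic tuple $v$ generates the module $\CC\Ga\otimes_{\CC G_0}M_0$. The natural map from this module to $\Ind_G^\Ga\sigma$ is bounded by Theorem~\ref{thm:cont}. It restricts to a $G$-intertwiner from $\Ind_{G_0}^G\sigma_0$ to $\sigma$ with dense range. So $\sigma$ embeds in $\Ind_{G_0}^G\sigma_0$.
\end{proof}

\subsection{Induction}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(1)]
Let $\sigma\in\Mult(G)$. By induction in stages we may assume that $G$ is finitely generated. Then $\sigma$ carries a $G$-covariant projection-valued measure $P^\sigma$ on $\partial G\subseteq\partial\Ga$. Write the space of $\Ind_G^\Ga\sigma$ as $\bigoplus_{xG}x\mcH_\sigma$, and let $P(E)$ act on $x\mcH_\sigma$ as $xP^\sigma(x^{-1}E\cap\partial G)x^{-1}$. This defines a boundary representation of $\Ga$. It is generated by any algebraic tuple that generates $\sigma$, so it is multiplicative by Theorem~\ref{thm:key}. The implication from right to left follows by passing to subrepresentations.

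Now suppose that $\Pi=\Ind_G^\Ga\sigma$ lies in $\Multb(\Ga)$. Embed $\Pi$ in a boundary representation $\mcK$. Then $\sigma$ embeds in $\mcK|_G$, so it is tempered. Inducing this embedding, we place $\Pi$ inside $\ell^2(\Ga/G)\otimes\mcK$, which is a boundary representation with measure $\Id\otimes P$. Let $\mcH$ be the boundary subrepresentation generated by $\Pi$. It is multiplicative by Theorem~\ref{thm:char}.

The projection $Q$ onto $\delta_G\otimes\mcK$ commutes with the measure and with $G$, and it preserves the space of $\Pi$. Hence it preserves $\mcH$. Its conjugates by representatives of $\Ga/G$ add up to $\Id$, so
\[
\sum_{e\in G\backslash\mcE}\tr(\mu_e^*Q\mu_e)=\sum_{a\in A}\dim V_a<\infty .
\]
By Lemmas~\ref{lem:sub} and~\ref{lem:alg}, the representation of $G$ on $Q\mcH$ is generated by an algebraic tuple. So is its subrepresentation $\sigma$, and Lemma~\ref{lem:allG} applies.
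\end{proof}

\subsection{Restriction}

Let $(\pi,P,\mcH)$ be a nonzero multiplicative boundary representation.

\begin{proof}[Proof of Theorem~\ref{thm:sub}(2)]
Since $\Ga$ acts minimally on $\partial\Ga$, every nonempty open set has nonzero projection. Hence each $P_e$ has infinite rank. This settles the case of trivial $G$, so let $G\ne\{1\}$.

The set $\partial\Ga\setminus\partial G$ is the disjoint union of the sets $\partial e$, where $e$ starts in $\mcT_G$ and leaves it. The group $G$ permutes these edges freely. So $G$ acts on $P(\partial\Ga\setminus\partial G)\mcH$ by a multiple of $\lambda_G$. The multiplicity is $0$ if $\mcT_G=\mcT$ and infinite otherwise.

The space $P(\partial G)\mcH$ is a boundary representation of $G$. Put $W_e=V_e$ for the edges of $\mcT_G$ and $W_e=0$ for all other edges. The maps $N_e=P(\partial G)\mu_e|_{W_e}$ satisfy \eqref{eq:sys}, because $\partial e'$ misses $\partial G$ when $e'$ leaves $\mcT_G$. For large $n$, the set $\partial e$ misses $\partial G$ for every $e\in\mcE_n$ outside $\mcT_G$. So the ranges of the $N_e$ span a dense subspace of $P(\partial G)\mcH$. By Lemma~\ref{lem:alg} and Theorem~\ref{thm:key}, applied to $G$, this boundary representation is multiplicative.
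\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(3)]
Let $G_k$ be generated by the first $k$ elements of a basis of $G$. Put $\Lambda_k=G\cdot\partial G_k$ and $\Lambda=\bigcup_k\Lambda_k$. Every finitely generated $G'\le G$ has $\partial G'\subseteq\Lambda$. As in the previous proof, $G'$ therefore acts on $P(\partial\Ga\setminus\Lambda)\mcH$ by a multiple of $\lambda_{G'}$.

The sets $g\,\partial G_k$, $g\in G/G_k$, are pairwise disjoint, since any two of them bound disjoint subtrees of the Cayley tree of some $G_l$. Hence $P(\Lambda_k\setminus\Lambda_{k-1})\mcH$ is induced from the representation of $G_k$ on $P(\partial G_k\setminus\Lambda_{k-1})\mcH$. The latter is a boundary subrepresentation of $P(\partial G_k)\mcH$, so it is multiplicative by Lemma~\ref{lem:sub}. Summing over $k\ge1$ gives $P(\Lambda)\mcH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}(4)]
Finite index is sufficient by (2). Conversely, suppose that $\pi|_G$ is generated by a tuple $v$ that is algebraic for $G$, and hence for a finitely generated $G_0\le G$. Since $P(\partial\Ga\setminus\partial G_0)\mcH$ is a multiple of $\lambda_{G_0}$, the entries of $v$ lie in $P(\partial G_0)\mcH$. So $G_0$ is nontrivial and $P$ is carried by $G\cdot\partial G_0$.

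Let $\mcS$ be the set of $G$-translates of directed edges of $\mcT_{G_0}$. It consists of finitely many $G$-orbits, and every ray that converges to a point of $G\cdot\partial G_0$ eventually runs in $\mcS$. Take a nonzero stationary tuple $(D_a)$ and put
\[
m_n(e)=\sum_{e\ton e',\ e'\in\mcS}\|P_{e'}\mu_eD_e^{1/2}\|_\HS^2
=\sum_{e\ton e',\ e'\in\mcS}\tr(H_{e'e}D_eH_{e'e}^*).
\]
The first expression shows that $m_n(e)\to\tr D_e$. The second, together with stationarity, shows that $\sum_{e\in G\backslash\mcE}m_n(e)=\sum_{e'\in G\backslash\mcS}\tr D_{e'}$ for all $n$. By Fatou's lemma,
\[
[\Ga:G]\sum_{a\in A}\tr D_a\le\sum_{e'\in G\backslash\mcS}\tr D_{e'}<\infty.\qedhere
\]
\end{proof}

\begin{example}\label{ex}
Let $q=\#A-1$. The system $V_a=\CC$, $H_{ba}=q^{-1/2}$ defines the quasi-regular representation $\pi$ on $L^2(\partial\Ga)$, for the uniform measure. Let $\varphi:\Ga\to\ZZ$ be the exponent sum of one generator, and let $G=\ker\varphi$. The finitely generated subgroups of $G$ have infinite index in $\Ga$, so their boundaries are null sets. Thus only the last summand in Theorem~\ref{thm:sub}(3) is present. We show that $\pi|_G$ nevertheless does not embed in a multiple of $\lambda_G$.

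Suppose that it does, and put $\Xi(x)=\langle\pi(x)\mathbf 1,\mathbf 1\rangle>0$. Then $\omega=\mathbf 1_G\,\Xi$ is a normal state of the von Neumann algebra of $\Ga$. On $C^*_r(\Ga)$ it is the average of the states $\omega_\theta=e^{i\theta\varphi}\,\Xi$.

Let $\tau$ be the canonical trace, $h=(2\sqrt q)^{-1}\sum_{a\in A}a$ and $g=h^{2n}$. We have $\pi(h)\mathbf 1=\mathbf 1$. By \cite{Kes}, $0\le g\le1$ in $C^*_r(\Ga)$ and $\tau(g)=O(n^{-3/2})$. The twisted elements $g_\theta(x)=e^{-i\theta\varphi(x)}g(x)$ satisfy the same bounds. Since $g\,\Xi$ is a probability distribution on the ball of radius $2n$, we have $\omega_\theta(g_{\theta'})\ge\cos1>1/2$ whenever $|\theta-\theta'|\le1/(2n)$.

Choose a $1/(2n)$-dense set of $O(n)$ angles $\theta_j$. Put $s=\sum_jg_{\theta_j}$ and $k_n=s(1+s)^{-1}$. Then $0\le k_n\le1$ and $\tau(k_n)\le\tau(s)\to0$. On the other hand, operator monotonicity gives $k_n\ge g_{\theta_j}/2$ for every $j$, so $\omega(k_n)\ge1/4$. This contradicts the normality of $\omega$.
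\end{example}

\section{Pure Eigenstates}

We turn to Theorem~\ref{thm:paschke}, starting with a bound that holds for matrices.

\begin{proposition}\label{prop:count}
Let $T\in M_n(\CC\Ga)$ be $\ell^2$-injective. Then
\[
\sum_\pi\dim\ker\pi(T)\le\frac12\sum_{a\in A}d_a ,
\]
where $\pi$ runs over the equivalence classes of irreducible tempered representations.
\end{proposition}

\begin{proof}
An irreducible boundary representation $\rho$ with $\ker\rho(T)\neq0$ is multiplicative by Theorem~\ref{thm:key}. Let $w(\rho)$ be the least value of $\sum_a\dim V_a$ among the systems that define it.

Take finitely many inequivalent such $\rho_j$, and $m_j$ linearly independent vectors in $\ker\rho_j(T)$. By Schur's lemma, the direct sum of all these vectors generates the boundary representation $\bigoplus_jm_j\rho_j$. Theorem~\ref{thm:key} and Lemma~\ref{lem:sub} give $\sum_jm_jw(\rho_j)\le\sum_ad_a$. Hence
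\begin{equation}\label{eq:count}
\sum_\rho w(\rho)\dim\ker\rho(T)\le\sum_{a\in A}d_a .
\end{equation}

An irreducible tempered $\pi$ with $\ker\pi(T)\ne0$ has a multiplicative realization, so it embeds in one of these $\rho$. Inequivalent $\pi$ inside the same $\rho$ are orthogonal.

If $w(\rho)=1$, then $\rho$ is induced from a character of $\langle a\rangle$ for some $a\in A$, and its measure is carried by the orbit of the end $a^{\infty}$. Moving the measure to the orbit of $a^{-\infty}$ gives an inequivalent boundary representation, with $w=1$ and with the same underlying representation of $\Ga$. So the $\rho$ with $w(\rho)=1$ come in pairs, and only one member of each pair is needed to contain all the $\pi$. Thus the left side of \eqref{eq:count} is at least $2\sum_\pi\dim\ker\pi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paschke}]
Since $\Ga$ is orderable, $\CC\Ga$ has no zero divisors, and its units are the nonzero multiples of group elements. By Linnell's theorem $f$ is $\ell^2$-injective. Let $v\ne0$ be a vector killed by $f$ in a tempered representation. By Lemma~\ref{lem:tors}, $\CC\Ga v$ is a torsion module with one generator. So the annihilator of $v$ is a principal left ideal $\CC\Ga h_v$, and $f=g_vh_v$ for some $g_v\in\CC\Ga$.

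\smallskip\noindent(1) For a finite set $B\subset\Ga$, consider the projective variety of pairs $([g],[h])\in\mathbf P(\CC^B)\times\mathbf P(\CC^B)$ with $gh\in\CC f$. The coefficient of $gh$ at a fixed point of the support of $f$ is a linear form in the Segre coordinates. It has no zero on this variety, because $gh\neq0$. A projective variety that misses a hyperplane is finite. Hence $f$ has only countably many right factors up to scalars.

If $\dim\ker\pi(f)\ge2$, this kernel contains uncountably many lines. So two linearly independent vectors $v,v'$ in it have the same annihilator. The module map that sends $v$ to $v'$ is bounded by Theorem~\ref{thm:cont}. It commutes with $\pi$ and is not scalar, which contradicts irreducibility.

\smallskip\noindent(2) By (1), the pure states in question correspond bijectively to the classes of irreducible tempered $\pi$ with $\ker\pi(f)\ne0$. After multiplying $f$ on the left by a group element, we may assume that the subtree $\mcT_f$ spanned by its support contains $1$. Row $y$ of $K_a$ then vanishes unless $y\mcT_f$ contains the edge $\{1,a\}$. So $d_a$ is at most the number of edges of $\mcT_f$ of the form $\{x,xa\}$, and $\frac12\sum_ad_a\le\ell$. Now apply Proposition~\ref{prop:count}.

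For $f=a^\ell-1$ with $\ell\geq1$, the characters of $\langle a\rangle$ that are trivial on $a^\ell$, extended by zero, give $\ell$ pure states, as in \cite{Pa1}.

\smallskip\noindent(3) The element $h_v$ is not a unit, because $v\ne0$. If $f$ is not a product of two non-units, it follows that the annihilator of $v$ is $\CC\Ga f$. By Theorem~\ref{thm:cont}, any two irreducible tempered representations in which $f$ has a kernel then admit a nonzero intertwiner. By (1) there is at most one pure state with $f$ in its left kernel. The states with $f$ in their left kernel form a closed face, so there is at most one such state.

Finally, let $f=c_0+\sum_{b\in A}c_bb$ involve at least two generators. Choose $a$ with $c_a\ne0$, and grade $\CC\Ga$ by the exponent sum of $a$. Then
\[
f=c_aa+f_0+c_{a^{-1}}a^{-1},
\]
where $f_0$ is a non-scalar element supported in the subgroup $\Ga_0$ generated by $A\setminus\{a^{\pm1}\}$. Suppose that $f=gh$ with neither factor a unit. The top components of $g$ and $h$ multiply to $c_aa$, so they are units. Hence neither factor is homogeneous. Each factor therefore has exactly two components, in consecutive degrees, and the bottom components are units as well.

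After moving a unit from one factor to the other, we have $g=a+\alpha w$ and $h=c_a+\beta w^{-1}a^{-1}$, with $w\in\Ga$ and $\alpha\beta\ne0$. Thus
\[
f_0=c_a\alpha\,w+\beta\,aw^{-1}a^{-1}.
\]
Since $f_0$ is not scalar, $w\ne1$. No nontrivial element of a free group is conjugate to its inverse, so the two terms do not cancel. Hence both $w$ and $aw^{-1}a^{-1}$ lie in $\Ga_0$. This is impossible, because $\Ga_0\cap a\Ga_0a^{-1}=\{1\}$.
\end{proof}

\begin{thebibliography}{KSS20}

\bibitem[Coh06]{Cohn} P.~M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem[HKS22]{HKS} W.~Hebisch, M.~G. Kuhn and T.~Steger, \emph{Free group representations: duplicity and oddity on the boundary}, Trans. Amer. Math. Soc. \textbf{375} (2022), 1825--1860; arXiv:1905.03011.

\bibitem[IKS11]{IKSv} A.~Iozzi, M.~G. Kuhn and T.~Steger, \emph{A new family of representations of virtually free groups}, arXiv:1112.4709.

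\bibitem[IKS12]{IKS} A.~Iozzi, M.~G. Kuhn and T.~Steger, \emph{Stability properties of multiplicative representations of the free group}, arXiv:1204.0942.

\bibitem[Kes59]{Kes} H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem[KS03]{KS03} M.~G. Kuhn and T.~Steger, \emph{Paschke's conjecture for the endpoint anisotropic series representations of the free group}, J. Aust. Math. Soc. \textbf{74} (2003), 173--183.

\bibitem[KS04]{KS04} M.~G. Kuhn and T.~Steger, \emph{Free group representations from vector-valued multiplicative functions, I}, Israel J. Math. \textbf{144} (2004), 317--341.

\bibitem[KSS15]{KSS2} M.~G. Kuhn, S.~Saliani and T.~Steger, \emph{Free group representations from vector-valued multiplicative functions, II}, arXiv:1501.03103.

\bibitem[KSS20]{KSS3} M.~G. Kuhn, S.~Saliani and T.~Steger, \emph{Free group representations from vector-valued multiplicative functions, III}, arXiv:2010.06222.

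\bibitem[Lew69]{Lewin} J.~Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. \textbf{145} (1969), 455--465.

\bibitem[Lin93]{Lin} P.~A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem[L\"uc02]{Lueck} W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[Pas00]{Pa2} W.~L. Paschke, \emph{Some irreducible free group representations in which a linear combination of the generators has an eigenvalue}, arXiv:math/0007106.

\bibitem[Pas01]{Pa1} W.~L. Paschke, \emph{Pure eigenstates for the sum of generators of the free group}, Pacific J. Math. \textbf{197} (2001), 151--171.

\end{thebibliography}

\end{document}
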